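\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[top=25truemm,bottom=25truemm,left=25truemm,right=25truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}

\def\Cok{\operatorname{Coker}}
\def\Cech{\check{\mathrm{C}}}
\def\D{\mathsf{D}}
\def\depth{\operatorname{depth}}
\def\Ext{\operatorname{Ext}}
\def\ge{\geqslant}
\def\H{\mathrm{H}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\le{\leqslant}
\def\m{\mathfrak{m}}
\def\OO{\mathcal{O}}
\def\one{\mathbf{1}}
\def\p{\mathfrak{p}}
\def\pd{\operatorname{pd}}
\def\res{\operatorname{res}}
\def\syz{\Omega}
\def\Tor{\operatorname{Tor}}
\def\V{\mathrm{V}}
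\def\xx{\boldsymbol{x}}
\def\yy{\boldsymbol{y}}
\def\Z{\mathrm{Z}}

\begin{document}
\title[Yoshino's conjecture on higher $\delta$-invariants]{A proof of Yoshino's conjecture on higher $\delta$-invariants\\ via big Cohen--Macaulay algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 13D02, 13C14, 13H10, 13D22, 13A30.}
\thanks{{\em Key words and phrases.} $\delta$-invariant, $\xi$-invariant, syzygy, extended Rees algebra, big Cohen--Macaulay algebra.}

\begin{abstract}
Auslander showed that the $\delta$-invariant vanishes on all syzygies of the residue field of a non-regular Gorenstein local ring. Yoshino conjectured in 1996 that it vanishes on all syzygies of every positive power of the maximal ideal. We prove this conjecture. It follows from a sharp inequality for the approximated $\xi$-invariants of modules of finite length, which holds over every non-regular noetherian local ring. The main tool is a big Cohen--Macaulay algebra over an extended Rees algebra.
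\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Over a Gorenstein local ring, the theory of Auslander and Buchweitz \cite{ABu} attaches to each finitely generated module $M$ a minimal maximal Cohen--Macaulay approximation. The rank of its largest free summand is Auslander's {\em $\delta$-invariant} $\delta(M)$. The numbers $\delta^n(M)=\delta(\syz^nM)$, where $\syz^nM$ is the $n$-th syzygy in a minimal free resolution, are the {\em higher $\delta$-invariants}; see \cite{ADS,LW}. They count the generators of the syzygies that can be detected by maps to modules of finite projective dimension.

Martsinkovsky \cite{MarI} defined the {\em $\xi$-invariant} over an arbitrary noetherian local ring, and showed that it equals $\delta$ in the Gorenstein case. Recently, Otake \cite{Ota} obtained it as the limit of the {\em approximated $\xi$-invariants}
$$
\xi_0(M)\le\xi_1(M)\le\xi_2(M)\le\cdots\le\xi(M),
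$$
the first of which is the rank of the largest free summand of $M$. The basic vanishing theorem of the subject concerns the residue field. It is due to Auslander for Gorenstein rings \cite[Proposition 5.7]{ADS}, and to Martsinkovsky \cite{MarR} in general.

\begin{thm}[Auslander, Martsinkovsky]\label{AM}
Let $(R,\m,k)$ be a non-regular noetherian local ring. Then $\xi(\syz^nk)=0$ for all $n\ge0$.
\end{thm}

This contains the theorem of Dutta \cite[Corollary 1.3]{Dut} that no syzygy of $k$ has a nonzero free summand. Now replace $k$ by $R/\m^l$. For $n=0$ the vanishing fails when $l$ is large, and the first $l$ at which it fails is the {\em index} of $R$; see \cite{Ding} and \cite[Proposition 4.18]{Ota}. For positive $n$, Yoshino \cite{Yos} predicted that it never fails.

\begin{conj}[Yoshino]\label{conj}
Let $(R,\m)$ be a non-regular Gorenstein local ring. Then $\delta^n(R/\m^l)=0$ for all positive integers $n$ and $l$.
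\end{conj}

Yoshino proved this when the associated graded ring of $R$ has depth at least $\dim R-1$ \cite[Theorem 2.3]{Yos}, and showed that over a given ring only finitely many pairs $(n,l)$ can be exceptional. Higher $\delta$-invariants of powers of other ideals were studied by Kobayashi \cite{Kob} and by Dibaei and Khalatpour \cite{DK}. To our knowledge, the conjecture has remained open even in dimension two.

We prove the conjecture in all dimensions and characteristics, in a form that does not need the Gorenstein hypothesis. A bar over an ideal denotes its integral closure.

\begin{thm}[Theorems \ref{powers} and \ref{dimtwo}]\label{MainA}
Let $(R,\m)$ be a non-regular noetherian local ring of dimension $d$. Let $l\ge1$, and let $I$ be an ideal with $\m^l\subset I\subset\overline{\m^l}$.
\begin{enumerate}[\rm(1)]
\item
If $R$ is Gorenstein, then $\delta^n(R/I)=0$ for all $n\ge1$. In particular, Conjecture \ref{conj} is true.
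\item
In general, $\xi_{d-n}(\syz^n(R/I))=0$ for $1\le n\le d$, and $\xi(\syz^n(R/I))=0$ for $n>d$. In particular, no syzygy of $I$ has a nonzero free summand.
\item
If $d\le2$, then $\xi(\syz^n(R/\m^l))=0$ for all $n\ge1$.
\end{enumerate}
\end{thm}

Assertions (1) and (2) come from an inequality for arbitrary modules of finite length.

\begin{thm}[Theorem \ref{ineq}]\label{MainB}
Let $(R,\m)$ be a non-regular noetherian local ring of dimension $d$, and let $M$ be a finitely generated $R$-module with $\m^lM=0$. Let $1\le n\le d$. Suppose that, for $1\le i\le n$, the $i$-th map in the minimal free resolution of $M$ has its entries in $\overline{\m^{a_i}}$, where $a_i\ge1$. If $\xi_{d-n}(\syz^nM)\ne0$, then
$$
(a_1-1)+(a_2-1)+\cdots+(a_n-1)\le l-2.
$$
\end{thm}

Over a Gorenstein ring the last hypothesis says that $\delta^n(M)\ne0$. For $M=R/\m^l$ the first summand is already $l-1$, which gives Yoshino's conjecture. The bound is attained for all $d$, $n$ and $l\ge2$; see Remark \ref{sharp}. Among the consequences for a non-regular Gorenstein local ring of positive dimension are that no nonzero submodule of $R/\m^l$ has finite projective dimension, and that
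$$
\m^l:\mathfrak a=\m^l:(\mathfrak a:\m)
$$
for every proper ideal $\mathfrak a$ of finite projective dimension; see Corollary \ref{cors}.

For graded modules over a standard graded Cohen--Macaulay ring, Theorem \ref{MainB} amounts to counting degrees. In the local case the associated graded ring may have depth zero, and we work instead with a big Cohen--Macaulay algebra $B$ over an extended Rees algebra of $\m$. A nonzero value of $\xi_{d-n}(\syz^nM)$ yields a chain map from the resolution of $M$ to a free complex of length at most $d$. Over $B$, the differentials of both complexes can be divided by powers of the Rees parameter $u$. After inverting $u$, the chain map is determined by a map from $M$ to top local cohomology. We bound the order of the pole of that map along $u=0$, and use the bound to replace the chain map by one that is divisible by $u$ in degree $n$.

Two ingredients of this argument have well-known sources. Comparing chain maps through top local cohomology goes back to Hochster's work on the canonical element \cite{Hoc}. Dividing differentials by the equation of the exceptional divisor is familiar from the Brian\c{c}on--Skoda theorem \cite{LT} and from the work of Lazarsfeld and Lee \cite{LL} on syzygies of multiplier ideals. Big Cohen--Macaulay algebras over Rees algebras were applied to the Brian\c{c}on--Skoda theorem by Rodr\'iguez-Villalobos and Schwede \cite{RS}.

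The paper is arranged as follows. Section 2 recalls the $\xi$-invariants and translates their non-vanishing into the existence of chain maps. Section 3 contains the main argument, which is a statement about such chain maps. In Section 4 we deduce Theorems \ref{MainA} and \ref{MainB} and give applications. Theorem \ref{MainA}(3) is proved there by a separate valuative argument.

\section{Preliminaries}

From now on, $(R,\m,k)$ is a commutative noetherian local ring of Krull dimension $d$. Complexes are indexed homologically, $Y[n]_i=Y_{i-n}$, and $\D(A)$ is the derived category of a ring $A$. If $(F,\partial)$ is the minimal free resolution of a finitely generated $R$-module $M$, then $\syz^nM=\Cok\partial_{n+1}$. By a {\em finite minimal complex} we mean a bounded complex $P$ of finitely generated free $R$-modules with $\partial(P)\subset\m P$.

\begin{dfn}[\cite{MarI,Ota}]
Let $N$ be a finitely generated $R$-module and $j\ge0$. Let $\V_j(N)$ be the subspace of $\Hom_R(N,k)$ consisting of those $g$ for which $\syz^jg:\syz^jN\to\syz^jk$ factors through a projective module, and put $\V(N)=\bigcup_{j\ge0}\V_j(N)$. One sets
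$$
\xi_j(N)=\dim_k\V_j(N),\qquad \xi(N)=\dim_k\V(N).
$$
\end{dfn}

We use the following known properties.

\begin{lem}\label{basic}
Let $M$, $N$ and $N'$ be finitely generated $R$-modules.
\begin{enumerate}[\rm(1)]
\item
The sequence $\xi_j(N)$ is non-decreasing, and $\xi_0(N)$ is the rank of the largest free summand of $N$. If $\pd_RN\le j$, then $\xi_j(N)=\dim_kN/\m N$.
\item
The invariant $\xi$ is additive on direct sums. Composition with a homomorphism $N\to N'$ sends $\V(N')$ into $\V(N)$. If the homomorphism is surjective, then $\xi(N)\ge\xi(N')$.
\item
If $R$ is Gorenstein, then $\delta(N)=\xi(N)$, and $\delta^n(M)=\xi_{d-n}(\syz^nM)$ for $0\le n\le d$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) and (2), see \cite[Lemma 4.1 and Proposition 4.6]{Ota}; the statement on composition is immediate from the definition. The first equality in (3) is \cite[Proposition 2.3]{MarI}. Since $\Ext^i_R(\syz^nM,R)=0$ for $i>d-n$, the sequence $\xi_j(\syz^nM)$ is constant for $j\ge d-n$ by \cite[Corollary 4.12]{Ota}. This gives the second equality.
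\end{proof}

The index $j$ in $\xi_j$ controls the length of the complex in the next lemma.

\begin{lem}\label{chain}
Let $F$ be the minimal free resolution of a finitely generated $R$-module $M$, and let $g\in\V_j(\syz^nM)$. Then there exist a finite minimal complex $P$, concentrated in degrees $n,\dots,n+j$ and with $P_n=R$, and a chain map $f:F\to P$ such that $f_n:F_n\to R$ lifts $g$. In particular, if $g\ne0$, then $f(F_n)\not\subset\m P_n$.
\end{lem}

\begin{proof}
Let $T$ be the minimal free resolution of $k$. Lift $g$ successively to maps $f_{n+i}:F_{n+i}\to T_i$ for $0\le i<j$. They induce $\syz^jg:\syz^{n+j}M\to\syz^jk$. This map factors through a projective module, so it lifts along the surjection $T_j\to\syz^jk$. Let $f_{n+j}$ be the resulting composite $F_{n+j}\to\syz^{n+j}M\to T_j$; then $f_{n+j}\partial=0$. Take $P_{n+i}=T_i$ for $0\le i\le j$, with the differential of $T$, and extend $P$ and $f$ by zero.
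\end{proof}

Syzygies beyond the depth cause no difficulty. The following fact is probably known to experts, and we include a proof.

\begin{lem}\label{depth}
Let $M$ be a finitely generated $R$-module. Then $\xi(\syz^nM)=0$ for all $n>\depth R$.
\end{lem}

\begin{proof}
Suppose not, and let $F$ be the minimal free resolution of $M$. Lemma \ref{chain} gives a chain map $f:F\to P$ to a finite minimal complex and an element $e\in F_n$ with $f(e)\notin\m P_n$. Let $\overline R$ be the quotient of $R$ by a maximal regular sequence, and choose $0\ne s\in\overline R$ with $\m s=0$. Then $1\mapsto e\otimes s$ defines a chain map $k[n]\to F\otimes_R\overline R$. It is zero in $\D(R)$, because $\Tor^R_i(M,\overline R)=0$ for $i\ge n$.

Let $J$ be a minimal injective resolution of the $R$-module $\overline R$. The complex $P\otimes_RJ$ consists of injective modules and vanishes in large degrees. Hence the composite $k[n]\to P\otimes_RJ$ is null-homotopic. On the other hand, $\Hom_R(k,P\otimes_RJ)=P\otimes_R\Hom_R(k,J)$ has zero differential, since $P$ and $J$ are minimal, and $f(e)\otimes s$ is a nonzero element of it. This is a contradiction.
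\end{proof}

Finally, we recall the existence of big Cohen--Macaulay algebras. It was proved by Hochster and Huneke \cite{HH92,HH95} for rings containing a field, and by Andr\'e \cite{And} in general. For the passage from one system of parameters to all of them, see \cite[Corollary 8.5.3]{BH}.

\begin{thm}[Hochster--Huneke, Andr\'e]\label{BCM}
Let $(S,\mathfrak n)$ be a noetherian local ring. There is a commutative $S$-algebra $B$ with $\mathfrak nB\ne B$ on which every system of parameters of $S$ is a regular sequence.
\end{thm}

\section{Residues of chain maps and extended Rees algebras}

In this section we prove a restriction on chain maps from the resolution of a module of finite length to a free complex of length at most $d$. We assume $d\ge1$ throughout.

Let $A$ be a commutative ring and $\xx=x_1,\dots,x_d$ a sequence in $A$. We write
$$
\Cech(\xx;A)=\Bigl(0\to A\to\bigoplus_iA_{x_i}\to\cdots\to A_{x_1\cdots x_d}\to0\Bigr)
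$$
for the \v{C}ech complex, placed in degrees $0,-1,\dots,-d$, and $\varepsilon:\Cech(\xx;A)\to A$ for the projection. For an $A$-module $N$, put $\H^d_{\xx}(N)=\H_{-d}(\Cech(\xx;A)\otimes_AN)$. This is a quotient of $N_{x_1\cdots x_d}$, and the class of a fraction is denoted by square brackets. We use multi-indices $\alpha\in\mathbb N^d$, with $|\alpha|=\sum\alpha_i$ and $\one=(1,\dots,1)$.

Let $M$ be an $A$-module killed by a power of $(\xx)$, and let $Y$ be a complex of $A$-modules. The kernel of $\varepsilon$ has a finite filtration whose factors are shifts of localizations $A'$ of $A$, in each of which some $x_i$ is invertible. That element acts both nilpotently and bijectively on $\Hom_{\D(A)}(M,A'\otimes_AY[p])$, so these groups vanish for all $p$. Therefore $\varepsilon$ induces a bijection
$$
\Hom_{\D(A)}(M,\Cech(\xx;A)\otimes_AY)\xrightarrow{\ \sim\ }\Hom_{\D(A)}(M,Y).
$$

\begin{dfn}
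For $\theta\in\Hom_{\D(A)}(M,Y)$, let $\widehat\theta$ be its preimage under this bijection. The {\em residue} of $\theta$ is the homomorphism
$$
\res\theta=\H_0(\widehat\theta):M\to\H_0(\Cech(\xx;A)\otimes_AY).
$$
In particular, the residue of a class in $\Ext^d_A(M,N)$ is a homomorphism $M\to\H^d_{\xx}(N)$.
\end{dfn}

By the uniqueness of $\widehat\theta$, the residue is natural in $M$ and $Y$. It is also unchanged by restriction of scalars along a homomorphism $A_0\to A$, when $\xx$ is the image of a sequence in $A_0$.

Recall that $\xx$ is {\em weakly regular} if each $x_i$ is a non-zerodivisor modulo its predecessors.

\begin{lem}\label{top}
Assume that $\xx$ is weakly regular on $A$. Let $P$ be a bounded complex of free $A$-modules with $P_i=0$ for $i>d$, and put
$$
\Z(P)=\Ker\bigl(P_d\otimes_A\H^d_{\xx}(A)\to P_{d-1}\otimes_A\H^d_{\xx}(A)\bigr).
$$
\begin{enumerate}[\rm(1)]
\item
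The projection $P\to P_d[d]$ identifies $\H_0(\Cech(\xx;A)\otimes_AP)$ with $\Z(P)$.
\item
Let $G$ be a complex of free $A$-modules with $G_i=0$ for $i<0$. Then $\H_0$ gives a bijection from the set of homotopy classes of chain maps $G\to\Cech(\xx;A)\otimes_AP$ to $\Hom_A(\H_0(G),\Z(P))$.
\end{enumerate}
\end{lem}

\begin{proof}
The \v{C}ech complex is the direct limit of the Koszul cochain complexes on the weakly regular sequences $x_1^N,\dots,x_d^N$. Hence it is quasi-isomorphic to $\H^d_{\xx}(A)[-d]$. It follows that $\Cech(\xx;A)\otimes_AP$ is quasi-isomorphic to $\H^d_{\xx}(A)[-d]\otimes_AP$, which is zero in positive degrees and has $\Z(P)$ as its $0$-th homology. This proves (1).

Homotopy classes of chain maps out of $G$ are the same as morphisms in $\D(A)$. A morphism from a complex with no homology in negative degrees to a complex with no homology in positive degrees is the same as a homomorphism between their $0$-th homology modules. This proves (2).
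\end{proof}

The next proposition bounds the denominators of residues. It is the only point in this section where we use that $R$ is not regular.

\begin{prop}\label{pole}
Assume that $R$ is not regular, and let $\xx$ be a system of parameters of $R$. Let $M$ be an $R$-module with $\m^lM=0$, where $l\ge1$, and let $\theta\in\Ext^d_R(M,R)$. Then every element in the image of $\res\theta$ can be written as
$$
\sum_{|\alpha|=l-1}\left[\frac{r_\alpha}{\xx^{\alpha+\one}}\right]\qquad\text{with all }r_\alpha\in\m.
$$
\end{prop}

\begin{proof}
By naturality, we may assume that $M=R/\m^l$ and consider only $(\res\theta)(1)$. Regard $R$ as an algebra over $A=\mathbb Z[X_1,\dots,X_d]$ through $X_i\mapsto x_i$, and put $\mathfrak X=(X_1,\dots,X_d)$. The module $E=\H^d_{X}(A)$ is the free abelian group on the inverse monomials $X^{-\alpha-\one}$, $\alpha\in\mathbb N^d$. For $q\ge1$, its submodule $E_q=(0:_E\mathfrak X^q)$ is generated over $A$ by those with $|\alpha|=q-1$.

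By Lemma \ref{top} with $P=A[d]$, the residue identifies $\Ext^d_A(A/\mathfrak X^q,A)$ with $\Hom_A(A/\mathfrak X^q,E)=E_q$. The module $A/\mathfrak X^q$ has a finite filtration by copies of $A/\mathfrak X$, so its projective dimension is at most $d$. Hence
$$
\Ext^d_A(A/\mathfrak X^q,N)\cong E_q\otimes_AN
$$
naturally in the $A$-module $N$. Under this isomorphism, the residue evaluated at $1$ is the natural map $E_q\otimes_AN\to E\otimes_AN=\H^d_X(N)$.

Restrict $\theta$ to $A$ and pull it back along $A/\mathfrak X^l\to R/\m^l$. We obtain an element
$$
\theta'=\sum_{|\alpha|=l-1}X^{-\alpha-\one}\otimes r_\alpha\in E_l\otimes_AR,
$$
and $(\res\theta)(1)=\sum[r_\alpha/\xx^{\alpha+\one}]$. It remains to see that $r_\beta\in\m$ for each $\beta$ with $|\beta|=l-1$.

The pullback of $\theta'$ along $X^\beta:A/\mathfrak X\to A/\mathfrak X^l$ is $X^{-\one}\otimes r_\beta$. Its image in $\Ext^d_A(A/\mathfrak X,k)=E_1\otimes_Ak\cong k$ is the class of $r_\beta$. Now the composite $A/\mathfrak X\to A/\mathfrak X^l\to R/\m^l$ factors through the $R$-linear map $\xx^\beta:k\to R/\m^l$. So the class of $r_\beta$ lies in the image of
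$$
\Ext^d_R(k,R)\to\Ext^d_R(k,k)\to\Ext^d_A(A/\mathfrak X,k).
$$
By Theorem \ref{AM}, the module $\syz^dk$ has no nonzero free summand. Thus every homomorphism $\syz^dk\to R$ has its image in $\m$, and the first map is zero.
\end{proof}

We now introduce the ring over which the chain maps will be compared.

\begin{lem}\label{rees}
Suppose that $\xx=x_1,\dots,x_d$ generates a reduction of $\m$, and let $c\ge1$. Put $u=t^{-1}$ and $y_i=x_it$ in $R[t,t^{-1}]$, and let $S$ be the $R$-subalgebra generated by $u$ and the sets $\overline{\m^a}\,t^a$ for $1\le a\le c$. Then there is an $S$-algebra $B$ with the following properties.
\begin{enumerate}[\rm(1)]
\item
The element $u$ is a non-zerodivisor on $B$.
\item
For every $N\ge1$, the sequence $y_1^N,\dots,y_d^N,u$ is regular on $B$. In particular, $(\yy,u)B\ne B$.
\end{enumerate}
\end{lem}

\begin{proof}
The ring $S$ is noetherian and $\mathbb Z$-graded, with $S_0=R$ and $S_i\subset\m t^i$ for $i>0$. Therefore $\mathfrak M=\m\oplus\bigoplus_{i\ne0}S_i$ is a maximal ideal. As $\m=u\cdot\m t$, this ideal is generated by $u$ and the sets $\overline{\m^a}\,t^a$ for $1\le a\le c$.

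An element $z\in\overline{\m^a}$ is integral over $(\xx)^a$, so it satisfies an equation $z^N+c_1z^{N-1}+\cdots+c_N=0$ with $c_i\in(\xx)^{ai}$. Multiplying by $t^{aN}$, we get $(zt^a)^N\in(\yy)S$. Thus $\mathfrak M$ is the radical of $(\yy,u)S$.

A chain $\p_0\subsetneq\cdots\subsetneq\p_d$ of primes of $R$ gives a strictly increasing chain of primes $\p_iR[t,t^{-1}]\cap S$. These lie in $\mathfrak M$ and do not contain $u$, so $\mathfrak M$ has height at least $d+1$. Hence $y_1,\dots,y_d,u$ is a system of parameters of $S_{\mathfrak M}$. Apply Theorem \ref{BCM} to $S_{\mathfrak M}$.
\end{proof}

Here is the main result of this section.

\begin{thm}\label{key}
Assume that $R$ is not regular. Let $M$ be a finitely generated $R$-module with $\m^lM=0$, where $l\ge1$, and let $F$ be its minimal free resolution. Let $1\le n\le d$, and let $a_1,\dots,a_n$ be positive integers such that
$$
\partial(F_i)\subset\overline{\m^{a_i}}\,F_{i-1}\quad(1\le i\le n),\qquad a_1+\cdots+a_n\ge l+n-1.
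$$
Let $P$ be a finite minimal complex with $P_i=0$ for $i>d$. Then every chain map $f:F\to P$ satisfies $f(F_n)\subset\m P_n$.
\end{thm}

\begin{proof}
Passing to the flat extension $R[X]_{\m R[X]}$ preserves the hypotheses and reflects the conclusion, so we may assume that $k$ is infinite. Then $\m$ has a reduction generated by a system of parameters $\xx=x_1,\dots,x_d$; see \cite[Section 8.3]{HS}. Take $S$ and $B$ as in Lemma \ref{rees}, with $c=\max a_i$, and put $C=B[u^{-1}]$. Thus $B\subset C$, and we write $t$ for $u^{-1}\in C$.

\smallskip
{\em Step 1. Local cohomology of $B$ and $C$.}
Since $x_i=uy_i$ and $u$ is a unit of $C$, we have
$$
\Cech(\xx;R)\otimes_RC=\Cech(\xx;C)=\Cech(\yy;C)=\Cech(\yy;B)\otimes_BC.
$$
The sequence $\yy$ is weakly regular on $B$ and on $C$. Put $H_B=\H^d_{\yy}(B)$ and $H_C=\H^d_{\yy}(C)=H_B[u^{-1}]$. The module $H_B$ is the direct limit of the modules $B/(y_1^N,\dots,y_d^N)B$, on each of which $u$ is a non-zerodivisor. Hence $H_B$ is a submodule of $H_C$.

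For $r\in\m$ and $|\alpha|=l-1$, the element $rt$ belongs to $B$. So in $H_C$ we have
\begin{equation}\label{order}
\left[\frac{r}{\xx^{\alpha+\one}}\right]=t^{l+d-2}\left[\frac{rt}{\yy^{\alpha+\one}}\right]\in t^{l+d-2}H_B.
\end{equation}

\smallskip
{\em Step 2. Two subcomplexes.}
Put $a_i=1$ for $i>n$. Let $s_0=0$, and $s_i=a_1+\cdots+a_i$ for $i\ge1$. Define free $B$-modules
$$
\widetilde F_i=t^{s_i}(F_i\otimes_RB)\subset F_i\otimes_RC,\qquad
\widetilde P_i=t^{l+i-2}(P_i\otimes_RB)\subset P_i\otimes_RC.
$$
The entries of $t^{a_i}\partial^F_i$ and of $t\,\partial^P_i$ belong to $B$. Therefore $\widetilde F$ and $\widetilde P$ are subcomplexes of $F\otimes_RC$ and $P\otimes_RC$. They satisfy $\widetilde F\otimes_BC=F\otimes_RC$ and $\widetilde P\otimes_BC=P\otimes_RC$.

By Step 1, the module $\widetilde P_i\otimes_BH_B$ is identified with the submodule $P_i\otimes_Rt^{l+i-2}H_B$ of $P_i\otimes_RH_C$. In the notation of Lemma \ref{top}, it follows that
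\begin{equation}\label{meet}
\Z(\widetilde P)=\Z(P\otimes_RC)\cap\bigl(P_d\otimes_Rt^{l+d-2}H_B\bigr).
\end{equation}

\smallskip
{\em Step 3. The residue of $f$.}
Regard $f$ as a morphism $M\to P$ in $\D(R)$, and represent its lift by a chain map $\widehat f:F\to\Cech(\xx;R)\otimes_RP$. Then $\varepsilon\widehat f$ is homotopic to $f$. The chain map $\widehat f\otimes_RC$ induces on $\H_0$ a $C$-linear map, which we compose with $F_0\otimes_RC\to M\otimes_RC$ to get
$$
\eta:F_0\otimes_RC\to\Z(P\otimes_RC)\subset P_d\otimes_RH_C.
$$
By Lemma \ref{top}(1) and naturality, $\eta(F_0)$ comes from the image of the residue of $M\to P\to P_d[d]$. Apply Proposition \ref{pole} to each coordinate of $P_d$. Together with \eqref{order}, it gives
$$
\eta(F_0)\subset P_d\otimes_Rt^{l+d-2}H_B.
$$
As $\widetilde F_0=F_0\otimes_RB$, we see from \eqref{meet} that $\eta(\widetilde F_0)\subset\Z(\widetilde P)$. Moreover $\eta$ vanishes on $\partial(F_1\otimes_RC)$, hence on $\partial(\widetilde F_1)$. So it induces a $B$-linear map $\H_0(\widetilde F)\to\Z(\widetilde P)$.

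\smallskip
{\em Step 4. Replacing $f$.}
By Lemma \ref{top}(2) over $B$, the map just obtained is induced by a chain map
$$
\gamma:\widetilde F\to\Cech(\yy;B)\otimes_B\widetilde P.
$$
The chain maps $\gamma\otimes_BC$ and $\widehat f\otimes_RC$ have the same source and target, and they induce the same map on $\H_0$. By Lemma \ref{top}(2) over $C$, they are homotopic. Put $g=\varepsilon\gamma:\widetilde F\to\widetilde P$, and denote its extension $F\otimes_RC\to P\otimes_RC$ by $g$ as well. Then $g$ is homotopic to $f\otimes_RC$.

Let $e\in F_n$. Since $g(t^{s_n}e)\in\widetilde P_n$ and $s_n\ge l+n-1$, we have
$$
g(e)\in t^{l+n-2-s_n}(P_n\otimes_RB)\subset P_n\otimes_RuB.
$$
As $F$ and $P$ are minimal, the homotopy shows that $f(e)-g(e)\in P_n\otimes_R\m C$. Hence all coordinates of $f(e)$ lie in $uB+\m C$.

\smallskip
{\em Step 5. Conclusion.}
Suppose that some coordinate of $f(e)$ is a unit of $R$. Then $1-ub\in\m C$ for some $b\in B$. Choose $N$ with $\m^N\subset(\xx)$. We get
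$$
(1-ub)^N\in(\xx)C=(\yy)C.
$$
Since $u$ is a non-zerodivisor on $B/(\yy)B$, it follows that $(1-ub)^N\in(\yy)B$. Therefore $1\in(\yy,u)B$, which contradicts Lemma \ref{rees}(2).
\end{proof}

\section{Vanishing of the $\delta$- and $\xi$-invariants}

In this section we apply Theorem \ref{key}. We begin with the inequality stated in the introduction.

\begin{thm}\label{ineq}
Assume that $R$ is not regular. Let $M$ be a finitely generated $R$-module with $\m^lM=0$, and let $F$ be its minimal free resolution. Let $1\le n\le d$, and let $a_1,\dots,a_n$ be positive integers with $\partial(F_i)\subset\overline{\m^{a_i}}\,F_{i-1}$ for $1\le i\le n$. If $\xi_{d-n}(\syz^nM)\ne0$, then
$$
\sum_{i=1}^n(a_i-1)\le l-2.
$$
\end{thm}

\begin{proof}
We have $M\ne0$, so $l\ge1$. By Lemma \ref{chain}, there is a chain map $f$ from $F$ to a finite minimal complex $P$ concentrated in degrees $n,\dots,d$ with $f(F_n)\not\subset\m P_n$. Theorem \ref{key} then forces $a_1+\cdots+a_n\le l+n-2$.
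\end{proof}

\begin{rmk}\label{sharp}
The inequality is sharp. Let $R=k[\![x_1,\dots,x_d,z]\!]/(z^2)$ and $M=R/(\xx)^{l-1}$, where $d\ge1$ and $l\ge2$. Then $\m^lM=0$ and $\pd_RM=d$. By Lemma \ref{basic}(1), we have $\xi_{d-n}(\syz^nM)\ne0$ for all $1\le n\le d$. We may take $a_1=l-1$ and $a_i=1$ for $i>1$, and equality holds. The same example shows that the next theorem fails for ideals lying between two consecutive powers of $\m$.
\end{rmk}

We can now prove Yoshino's conjecture.

\begin{thm}\label{powers}
Assume that $R$ is not regular. Let $l\ge1$, and let $I$ be an ideal with $\m^l\subset I\subset\overline{\m^l}$.
\begin{enumerate}[\rm(1)]
\item
One has $\xi_{d-n}(\syz^n(R/I))=0$ for $1\le n\le d$, and $\xi(\syz^n(R/I))=0$ for $n>d$.
\item
For every $n\ge1$, the module $\syz^n(R/I)$ has no nonzero free summand.
\item
If $R$ is Gorenstein, then $\delta^n(R/I)=0$ for every $n\ge1$.
\end{enumerate}
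\end{thm}

\begin{proof}
The module $R/I$ is killed by $\m^l$, and the first map in its minimal free resolution has entries in $\overline{\m^l}$. For $1\le n\le d$, take $a_1=l$ and $a_2=\cdots=a_n=1$. Then $\sum(a_i-1)=l-1$, so $\xi_{d-n}(\syz^n(R/I))=0$ by Theorem \ref{ineq}. The case $n>d$ is covered by Lemma \ref{depth}. This proves (1). Assertions (2) and (3) follow from it by Lemma \ref{basic}(1) and (3), respectively.
\end{proof}

We record some consequences for Gorenstein rings. Here $\widehat{\Ext}$ denotes Tate cohomology.

\begin{cor}\label{cors}
Assume that $R$ is Gorenstein and not regular. Let $l\ge1$ and $\m^l\subset I\subset\overline{\m^l}$. Let $Z$ be a finitely generated $R$-module of finite projective dimension.
\begin{enumerate}[\rm(1)]
\item
The natural map $\Ext^n_R(R/I,k)\to\widehat{\Ext}{}^n_R(R/I,k)$ is injective for all $n\ge1$.
\item
For $n\ge1$, every homomorphism $\syz^n(R/I)\to Z$ has its image in $\m Z$.
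\item
If $d\ge1$, then every homomorphism $Z\to R/I$ kills the socle of $Z$. In particular, no nonzero submodule of $R/I$ has finite projective dimension, and $I:\mathfrak a=I:(\mathfrak a:\m)$ for every proper ideal $\mathfrak a$ of finite projective dimension.
\end{enumerate}
\end{cor}

\begin{proof}
The kernel of the map in (1) has dimension $\xi(\syz^n(R/I))$; see \cite{MarI} or \cite[Remark 4.4]{Ota}. This is zero by Theorem \ref{powers}. For (2), the composite of the given homomorphism with any map $Z\to k$ belongs to $\V(\syz^n(R/I))$, and hence is zero.

To prove (3), suppose that $k\to Z\xrightarrow{h}R/I$ is a nonzero composite. It is injective, and $R$ has injective dimension $d$, so $\Ext^d_R(R/I,R)\to\Ext^d_R(k,R)\cong k$ is surjective. Choose $\theta\in\Ext^d_R(R/I,R)$ with nonzero image. Then $h^*\theta\notin\m\Ext^d_R(Z,R)$. Since $\pd_RZ\le d$, we have $\Ext^d_R(Z,R)\otimes_Rk\cong\Ext^d_R(Z,k)$. Thus $h^*\theta$ has nonzero image in $\Ext^d_R(Z,k)$, and so $\theta$ has nonzero image in $\Ext^d_R(R/I,k)$. It follows that $\theta$ is represented by a surjection $\syz^d(R/I)\to R$, contrary to Theorem \ref{powers}(2).

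A nonzero submodule of $R/I$ has a nonzero socle, which gives the second claim. For the last one, let $r\in I:\mathfrak a$ and apply the first claim to the map $R/\mathfrak a\to R/I$ given by multiplication by $r$.
\end{proof}

When $R$ is not Gorenstein, Lemma \ref{basic}(3) is not available, and Theorem \ref{powers}(1) does not by itself give the vanishing of $\xi$. In low dimension a different argument does.

\begin{thm}\label{dimtwo}
Assume that $R$ is not regular, and that $d\le2$ or $\depth R\le1$. Then $\xi(\syz^n(R/\m^l))=0$ for all positive integers $n$ and $l$.
\end{thm}

\begin{proof}
Put $M=R/\m^l$, and let $F$ be its minimal free resolution. The module $\syz M=\m^l$ is a quotient of a direct sum of copies of $\m=\syz k$. So the case $n=1$ follows from Theorem \ref{AM} and Lemma \ref{basic}(2). By Lemma \ref{depth}, it remains to treat the case where $n=2$ and $R$ is Cohen--Macaulay of dimension two.

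Suppose that $0\ne g\in\V(\syz^2M)$, and take $f:F\to P$ as in Lemma \ref{chain}. Thus $P_2=R$ and $P_i=0$ for $i<2$. Let $\omega$ be the canonical module of the completion $\widehat R$. For $w\in\omega$, consider the chain map $f\otimes w:F\to P\otimes_R\omega$. Since $\Ext^i_R(M,\omega)=0$ for $i>2$, every morphism in $\D(R)$ from $M$ to the quotient complex $P_{\ge3}\otimes_R\omega$ is zero. Hence $f\otimes w$ is homotopic to a chain map with values in the subcomplex $P_2\otimes_R\omega=\omega[2]$. This gives $\lambda_w:F_2\to\omega$ with
\begin{equation}\label{lambda}
\lambda_w\partial=0,\qquad\lambda_w(e)\equiv f(e)w\pmod{\m\omega}\quad\text{for all }e\in F_2.
\end{equation}

Choose a minimal prime $\p$ of $\widehat R$ and a discrete valuation ring $\OO$ that dominates $\widehat R/\p$ in its field of fractions $K$. As $\omega_\p\ne0$, there is a nonzero $\widehat R$-linear map $\phi:\omega\to\OO$. Put $\mathfrak b=\phi(\omega)\OO$, and let $\Lambda_w:F_2\otimes_R\OO\to\OO$ be the $\OO$-linear extension of $\phi\lambda_w$. It vanishes on boundaries. Since $F\otimes_RK$ is exact, it vanishes on all cycles.

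Let $z_1,\dots,z_m$ be minimal generators of $\m$, numbered so that $z_1\OO=\m\OO$. Write $\one_i$ for the $i$-th unit vector of $\mathbb N^m$. For each $\mu\in\mathbb N^m$ with $|\mu|=l$, choose $v_\mu\in F_1$ with $\partial v_\mu=z^\mu$. These elements generate $F_1$. Let $T$ be the minimal free resolution of $k$, and let $\tau_1,\dots,\tau_m$ be a basis of $T_1$ with $\partial\tau_i=z_i$. For $|\nu|=l-1$, the map $z^\nu:k\to M$ lifts to a chain map $\beta^\nu:T\to F$ with $\beta^\nu(\tau_i)=v_{\nu+\one_i}$. The cycle $z_1\tau_i-z_i\tau_1$ is a boundary in $T$, so there is $e_{\nu,i}\in\beta^\nu(T_2)$ with
$$
\partial e_{\nu,i}=z_1v_{\nu+\one_i}-z_iv_{\nu+\one_1}.
$$
The composite of $g$ with the map $\syz^2k\to\syz^2M$ induced by $\beta^\nu$ lies in $\V(\syz^2k)$, which is zero by Theorem \ref{AM}. Hence $f(e_{\nu,i})\in\m$, and \eqref{lambda} gives $\Lambda_w(e_{\nu,i})\in\m\mathfrak b$.

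Let $U\subset F_1\otimes_R\OO$ be the submodule generated by the cycles $v_{\nu+\one_i}-(z_i/z_1)v_{\nu+\one_1}$. The quotient by $U$ is generated by $v_{l\one_1}$, whose boundary $z_1^l$ is nonzero in $\OO$. Therefore $U$ is the full module of cycles in degree one. For any $e\in F_2$, it follows that
$$
\partial e\in U\cap z_1(F_1\otimes_R\OO)=z_1U=\sum_{\nu,i}\OO\,\partial e_{\nu,i}.
$$
So $e$ is the sum of a cycle and an $\OO$-linear combination of the $e_{\nu,i}$, whence $\Lambda_w(e)\in\m\mathfrak b$. Now choose $e$ so that $f(e)$ is a unit. By \eqref{lambda}, we get $\phi(w)\in\m\mathfrak b$ for every $w\in\omega$. Thus $\mathfrak b=\m\mathfrak b$, which is impossible because $\mathfrak b\ne0$.
\end{proof}

\begin{rmk}
By Theorems \ref{powers} and \ref{dimtwo}, the full invariant $\xi(\syz^n(R/\m^l))$ vanishes for all positive $n$ and $l$ if the non-regular ring $R$ is Gorenstein, has dimension at most two, or has depth at most one. For the remaining rings we obtain Theorem \ref{powers}(1), and we do not know whether $\xi_{d-n}$ can be replaced by $\xi$ there. The proof of Theorem \ref{key} does not decide this, since a chain map to a complex of length greater than $d$ need not be determined by its residue.
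\end{rmk}

\begin{thebibliography}{99}
\bibitem{And}
{\sc Y. Andr\'e}, La conjecture du facteur direct, {\em Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 127} (2018), 71--93.
\bibitem{ABu}
{\sc M. Auslander; R.-O. Buchweitz}, The homological theory of maximal Cohen--Macaulay approximations, {\em M\'em. Soc. Math. France (N.S.)} {\bf 38} (1989), 5--37.
\bibitem{ADS}
{\sc M. Auslander; S. Ding; \O. Solberg}, Liftings and weak liftings of modules, {\em J. Algebra} {\bf 156} (1993), 273--317.
\bibitem{BH}
{\sc W. Bruns; J. Herzog}, {\em Cohen--Macaulay rings}, revised edition, Cambridge Studies in Advanced Mathematics {\bf 39}, Cambridge University Press, 1998.
\bibitem{DK}
{\sc M. T. Dibaei; Y. Khalatpour}, Some characterizations of special rings by delta-invariant, arXiv:1708.07948.
\bibitem{Ding}
{\sc S. Ding}, Cohen--Macaulay approximation and multiplicity, {\em J. Algebra} {\bf 153} (1992), 271--288.
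\bibitem{Dut}
{\sc S. P. Dutta}, Syzygies and homological conjectures, {\em Commutative algebra (Berkeley, CA, 1987)}, 139--156, Math. Sci. Res. Inst. Publ. {\bf 15}, Springer, 1989.
\bibitem{Hoc}
{\sc M. Hochster}, Canonical elements in local cohomology modules and the direct summand conjecture, {\em J. Algebra} {\bf 84} (1983), 503--553.
\bibitem{HH92}
{\sc M. Hochster; C. Huneke}, Infinite integral extensions and big Cohen--Macaulay algebras, {\em Ann. of Math. (2)} {\bf 135} (1992), 53--89.
\bibitem{HH95}
{\sc M. Hochster; C. Huneke}, Applications of the existence of big Cohen--Macaulay algebras, {\em Adv. Math.} {\bf 113} (1995), 45--117.
\bibitem{HS}
{\sc C. Huneke; I. Swanson}, {\em Integral closure of ideals, rings, and modules}, London Mathematical Society Lecture Note Series {\bf 336}, Cambridge University Press, 2006.
\bibitem{Kob}
{\sc T. Kobayashi}, On delta invariants and indices of ideals, {\em J. Math. Soc. Japan} {\bf 71} (2019), 589--597.
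\bibitem{LL}
{\sc R. Lazarsfeld; K. Lee}, Local syzygies of multiplier ideals, {\em Invent. Math.} {\bf 167} (2007), 409--418.
\bibitem{LW}
{\sc G. J. Leuschke; R. Wiegand}, {\em Cohen--Macaulay representations}, Mathematical Surveys and Monographs {\bf 181}, American Mathematical Society, 2012.
\bibitem{LT}
{\sc J. Lipman; B. Teissier}, Pseudo-rational local rings and a theorem of Brian\c{c}on--Skoda about integral closures of ideals, {\em Michigan Math. J.} {\bf 28} (1981), 97--116.
\bibitem{MarI}
{\sc A. Martsinkovsky}, New homological invariants for modules over local rings, I, {\em J. Pure Appl. Algebra} {\bf 110} (1996), 1--8.
\bibitem{MarR}
{\sc A. Martsinkovsky}, A remarkable property of the (co)syzygy modules of the residue field of a nonregular local ring, {\em J. Pure Appl. Algebra} {\bf 110} (1996), 9--13.
\bibitem{Ota}
{\sc Y. Otake}, An approach to Martsinkovsky's invariant via Auslander's approximation theory, arXiv:2504.09505.
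\bibitem{RS}
{\sc S. Rodr\'iguez-Villalobos; K. Schwede}, The Brian\c{c}on--Skoda theorem via weak functoriality of big Cohen--Macaulay algebras, preprint (2024).
\bibitem{Yos}
{\sc Y. Yoshino}, On the higher delta invariants of a Gorenstein local ring, {\em Proc. Amer. Math. Soc.} {\bf 124} (1996), 2641--2647.
\end{thebibliography}
\end{document}
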